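\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrD{{\mathcal D}}
\def\scrM{{\mathcal M}}
\def\scrQ{{\mathcal Q}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\C{\mathrm{C}}
\def\L{\mathrm{L}}
\def\sgn{\operatorname{sgn}}

\title{The limit law for incomplete Gauss sums to arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demirci Akarsu and Marklof found the limit distribution of incomplete Gauss sums with a Riemann integrable weight, for moduli $q$ with a bounded number of divisors. They suggested that this restriction is unnecessary. We remove it for a class of weights that includes all functions of bounded variation and all H\"older functions, and show that our regularity assumption is sharp. For general continuous weights the restriction turns out to be necessary, and the limit law can fail for almost all $q$. We also prove that the curve of partial sums converges to its limit at the exact rate $\phi(q)^{-1/4}$ in the Wasserstein metric.
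\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $\varphi$ be a complex-valued Riemann integrable function on $\TT=\RR/\ZZ$. We are interested in the values of
\begin{equation}
g_\varphi(p,q)=\sum_{h=0}^{q-1}\varphi\bigg(\frac hq\bigg)e_q(ph^2),\qquad e_q(x)=e(x/q),\quad e(x)=\e^{2\pi\i x},
\end{equation}
for large $q$ and random $p$. Throughout, $\scrD\subset\TT$ is a fixed set of positive measure whose boundary is a null set, and $p$ is uniformly distributed in $\ZZ_q^\times\cap q\scrD$. We write $\phi(q)$ for Euler's function, $d(q)$ for the number of divisors and $\nu(q)$ for the number of distinct prime factors. The letter $\ell$ denotes a prime.

The size of these sums for a sharp cut-off is well understood \cite{Fiedler77,Oskolkov91}. Their distribution was found by Demirci Akarsu and Marklof \cite{DM}, for all $q$ if $\varphi$ is sufficiently smooth, and for $q$ with $d(q)$ bounded if $\varphi$ is only Riemann integrable. For the characteristic function of an interval, their theorem thus covers only sets of moduli of density zero. In \cite[Remark 3]{DM} they suggest that the condition on $d(q)$ can be dropped for weights of bounded variation, and perhaps for all Riemann integrable weights. We will prove the first statement, disprove the second, and locate the transition between the two. Later work of Demirci Akarsu treats short sums \cite{DA14} and gives a weak invariance principle for the curves of partial sums \cite{DA15}.

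To state the limit law, put
\begin{equation}
\gamma(p,q)=\begin{cases} g_1(p,q)&\text{if $q\not\equiv2\bmod4$,}\\ 2g_1(2p,q/2)&\text{if $q\equiv2\bmod4$,}\end{cases}
\qquad \sigma(p,q)=\frac{\gamma(p,q)}{|\gamma(p,q)|}.
\end{equation}
Then $|\gamma(p,q)|^2$ is $q$ for odd $q$ and $2q$ for even $q$. The function $\sigma(\cdot,q)$ takes at most four values on $\ZZ_q^\times$, each equally often \cite[Lemma 3]{DM}. Call the set of these values $\Sigma_q$. We need two independent random variables:
\begin{itemize}
\item $S_q$ is uniformly distributed in $\Sigma_q$.
\item $G^*_\varphi=G_\varphi^*(x)$, with $x$ uniformly distributed in $\TT$, is defined in terms of the Fourier coefficients of $\varphi$ by
\begin{equation}\label{FS}
G^*_\varphi(x)=\sum_{n\in\ZZ}b_n\,e(n^2x),\qquad
b_n=\begin{cases}\widehat\varphi_{2n}&\text{if $q\equiv0\bmod4$,}\\ \widehat\varphi_n&\text{if $q\equiv1\bmod2$,}\\ \frac12(1-(-1)^n)\,\widehat\varphi_n&\text{if $q\equiv2\bmod4$.}\end{cases}
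\end{equation}
\end{itemize}
The series converges in $\L^2(\TT)$, and $\|G_\varphi^*\|_2\le\sqrt2\|\varphi\|_2$. We say that $\varphi$ \emph{obeys the limit law along} an infinite set $\scrQ\subset\NN$ if, for every bounded continuous $F:\CC^2\to\CC$,
\begin{equation}\label{LL}
\EE F\bigg(\sigma(p,q),\frac{g_\varphi(p,q)}{\gamma(p,q)}\bigg)-\EE F(S_q,G^*_\varphi)\to0\qquad(q\to\infty,\ q\in\scrQ).
\end{equation}
As $q$ varies, only finitely many laws occur for $(S_q,G_\varphi^*)$. So \eqref{LL} means convergence in distribution along each of finitely many subsequences. In this language, \cite[Theorem 1]{DM} says that $\varphi$ obeys the limit law along $\NN$ if $\sum_n n^2|\widehat\varphi_n|<\infty$, and \cite[Theorem 2]{DM} says that every Riemann integrable $\varphi$ obeys it along $\scrQ$ if $d(q)$ is bounded on $\scrQ$.

We measure regularity by the averaged modulus of smoothness (cf.~\cite{SP})
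\begin{equation}
\tau_\varphi(\delta)=\bigg(\int_\TT\ \sup_{y,y'\in[x,x+\delta]}|\varphi(y)-\varphi(y')|^2\,dx\bigg)^{1/2}.
\end{equation}
It tends to zero with $\delta$ for every Riemann integrable $\varphi$. It is $O(\delta^{1/2})$ if $\varphi$ has bounded variation, and $O(\delta^\alpha)$ if $\varphi$ is H\"older continuous with exponent $\alpha$.

By a \emph{modulus of continuity} we mean a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that $\omega(\delta)/\delta$ is non-increasing. When we give a formula for $\omega$, it applies near $0$, and $\omega$ is continued as a constant. The class $\C^\omega$ consists of all $\varphi$ with $|\varphi(x)-\varphi(y)|\ll\omega(|x-y|)$. Such $\varphi$ satisfy $\tau_\varphi\ll\omega$. Set
\begin{equation}
\omega_c(\delta)=\exp\bigg(-c\,\frac{\log(1/\delta)}{\log\log(1/\delta)}\bigg).
\end{equation}

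\begin{thm}\label{thm1}
\begin{enumerate}
\item[(i)] If $\varphi$ is Riemann integrable and $\tau_\varphi\ll\omega_c$ for some $c>\frac12\log2$, then $\varphi$ obeys the limit law along $\NN$. This applies in particular to all weights of bounded variation and all H\"older continuous weights.
\item[(ii)] For $c=\frac12\log2$ there is $\varphi\in\C^{\omega_c}$ such that the sequence of random variables $q^{-1/2}g_\varphi(p,q)$ is not tight.
\end{enumerate}
\end{thm}

Theorem \ref{thm1} is proved in Section \ref{secProof1}. The threshold reflects Wigert's maximal order of the divisor function \cite[Theorem 317]{HW}. Counting all square roots mod $q$ does not by itself give the sharp constant. The main point is that frequencies of size $M$ lose only the divisor bound at $M$, however large $q$ is (Section \ref{secMean}).

For a prescribed sequence of moduli, the required regularity is governed by the multiplicative function $\rho$ with
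\begin{equation}
\rho(\ell^k)=\begin{cases}k+1&\text{if $k$ is even,}\\ k+1+\frac1{\ell-1}&\text{if $k$ is odd.}\end{cases}
\end{equation}
Note that $d(q)\le\rho(q)\le d(q)\,q/\phi(q)$.

\begin{thm}\label{thm2}
Let $\omega$ be a modulus of continuity and let $\scrQ\subset\NN$ be infinite. For every $\varphi\in\C^\omega$ to obey the limit law along $\scrQ$, it is necessary that
\begin{equation}\label{crit}
\rho(q)\,\omega(1/q)^2\to0\qquad(q\to\infty,\ q\in\scrQ),
\end{equation}
and it is sufficient that $\rho(q)\,\omega(q^{-1/4})^2\to0$ along $\scrQ$. In particular, if $\omega(\delta)\ll\omega(\delta^2)$ for small $\delta$, then \eqref{crit} is necessary and sufficient.
\end{thm}

\begin{cor}\label{cor1}
For an infinite set $\scrQ\subset\NN$ the following are equivalent:
\begin{enumerate}
\item[(a)] $d(q)$ is bounded on $\scrQ$;
\item[(b)] every Riemann integrable weight obeys the limit law along $\scrQ$;
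\item[(c)] every continuous weight obeys the limit law along $\scrQ$.
\end{enumerate}
\end{cor}

The failure is not confined to sparse sequences. A single continuous weight can violate the limit law for almost all moduli.

\begin{thm}\label{thm3}
There is a set $\scrQ_0\subset\NN$ of density one with the following properties. Let $\omega(\delta)=(\log(1/\delta))^{-\beta}$.
\begin{enumerate}
\item[(i)] If $\beta>\frac12\log2$, every $\varphi\in\C^\omega$ obeys the limit law along $\scrQ_0$.
\item[(ii)] If $0<\beta<\frac12\log2$, there is $\varphi\in\C^\omega$ such that $q^{-1/2}|g_\varphi(p,q)|\to\infty$ in probability along $\scrQ_0$.
\end{enumerate}
\end{thm}

These three statements are proved in Section \ref{secProof2}.

For sharp cut-offs we can also determine the speed of convergence, jointly for all lengths of the sum. Let $X_{p,q}\in\C[0,1]$ be the polygonal curve with vertices
\begin{equation}
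X_{p,q}\bigg(\frac kq\bigg)=\frac1{\gamma(p,q)}\sum_{0\le h<k}e_q(ph^2),\qquad k=0,\dots,q .
\end{equation}
Let $\chi_t$ be the characteristic function of $[0,t)$, and put $\Gamma_x(t)=G^*_{\chi_t}(x)$. For odd $q$, for instance,
\begin{equation}
\Gamma_x(t)=t+\sum_{n=1}^\infty\frac{\sin2\pi nt}{\pi n}\,e(n^2x).
\end{equation}
We will see that, for almost every $x$, smooth truncations of the series converge uniformly in $t$. Hence $\Gamma_x$ is a random element of $\C[0,1]$, which we equip with the supremum norm. The Wasserstein distance between random elements $A,B$ of a metric space is $W_1(A,B)=\sup_F|\EE F(A)-\EE F(B)|$, where $F$ runs over the real $1$-Lipschitz functions. On a product space we use the sum of the metrics.

\begin{thm}\label{thm4}
\begin{enumerate}
\item[(i)] If $\scrD=\TT$, then for all $q$, with absolute implied constants,
\[ W_1(X_{p,q},\Gamma_x)\asymp\phi(q)^{-1/4}. \]
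\item[(ii)] If $\scrD$ is an interval and $\epsilon>0$, then for all large $q$,
\[ \phi(q)^{-1/4}\ll W_1\big((\sigma(p,q),X_{p,q}),(S_q,\Gamma_x)\big)\ll_{\scrD,\epsilon}q^{-1/4+\epsilon}. \]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor2}
If $\varphi$ has bounded variation, the upper bounds in Theorem \ref{thm4} hold with $g_\varphi(p,q)/\gamma(p,q)$ and $G_\varphi^*$ in place of $X_{p,q}$ and $\Gamma_x$. The implied constants then also depend on $\varphi$.
\end{cor}

The proofs are in Section \ref{secProof4}. Kowalski and Untrau \cite{KU} use Fourier bounds for $W_1$ to quantify the equidistribution of exponential sums, and ask for such results in path space in the case of Kloosterman sums. Theorem \ref{thm4} answers the corresponding question for Gauss sums.

\begin{remark}
If $\varphi$ has bounded variation, then $q^{-1/2}g_\varphi(p,q)$ is bounded, by \cite{Fiedler77,Oskolkov91} and partial summation. Theorem \ref{thm1} therefore gives the convergence of all moments, as in \cite[Corollary 2]{DM}, with no condition on $q$.
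\end{remark}

\begin{remark}
We do not claim that the rate in Corollary \ref{cor2} is optimal for an individual weight. We also leave open the exact criterion in Theorem \ref{thm2} when $\omega(\delta)/\omega(\delta^2)$ is unbounded.
\end{remark}

\section{Functional equations and smoothing}\label{secSmooth}

Put $q_*=q/2$ if $q\equiv2\bmod4$, and $q_*=q$ otherwise. Let $a=a(p)$ be $-\overline p$, $-\overline{4p}$ or $-\overline{8p}$ in the three cases of \eqref{FS}, where the bar denotes the inverse mod $q_*$. The map $p\mapsto a$ is a bijection $\ZZ_q^\times\to\ZZ_{q_*}^\times$. For every trigonometric polynomial $f$, completing the square gives \cite[Theorem 3]{DM}
\begin{equation}\label{FE}
g_f(p,q)=\gamma(p,q)\,G_f^*(a/q_*).
\end{equation}

Define the seminorms
\begin{equation}
\scrM_q(f)=\bigg(\frac1{q\phi(q)}\sum_{p\in\ZZ_q^\times}|g_f(p,q)|^2\bigg)^{1/2},\qquad
\|f\|_{(m)}=\bigg(\frac1m\sum_{u\bmod m}\Big|f\Big(\frac um\Big)\Big|^2\bigg)^{1/2}.
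\end{equation}
We have $|\ZZ_q^\times\cap q\scrD|\sim|\scrD|\phi(q)$ by \cite[Theorem 4]{DM}. Hence, for large $q$, the expectation of a non-negative function of $p$ is at most $2/|\scrD|$ times its mean over $\ZZ_q^\times$. We will also use the elementary bounds
\begin{equation}\label{Ram}
\bigg|\sum_{a\in\ZZ_q^\times}e_q(ka)\bigg|\le\gcd(k,q),\qquad\sum_{1\le k\le K}\gcd(k,q)\le Kd(q),
\end{equation}
as well as $d(q)\ll_\epsilon q^\epsilon$ and $q/\phi(q)\ll\log\log(3q)$.

Fix an even smooth function $v$ with compact support in $(-1,1)$ and $v=1$ on $[-\frac12,\frac12]$. For $M\ge1$ set
\begin{equation}\label{smooth}
\varphi_M(x)=\sum_{n\in\ZZ}v\Big(\frac nM\Big)\widehat\varphi_n\,e(nx)=\int_\RR\varphi\Big(x-\frac yM\Big)\widehat v(y)\,dy .
\end{equation}

\begin{lem}\label{lemApprox}
For Riemann integrable $\varphi$ and $m\in\NN$,
\[ \|\varphi-\varphi_M\|_2\ll\tau_\varphi(1/M),\qquad\|\varphi-\varphi_M\|_{(m)}\ll\tau_\varphi(1/M)+\tau_\varphi(1/m). \]
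If $\varphi\in\C^\omega$, then $\|\varphi-\varphi_M\|_\infty\ll_\varphi\omega(1/M)$.
\end{lem}

\begin{proof}
By Minkowski's inequality $\tau_\varphi$ is subadditive, so $\tau_\varphi(\lambda\delta)\le(1+\lambda)\tau_\varphi(\delta)$ for $\lambda>0$. The same inequality holds for $\omega$. Clearly $\|\varphi-\varphi(\cdot-y)\|_2\le\tau_\varphi(|y|)$. Furthermore, the points $u/m$ and $u/m-y$ both lie in $[x,x+|y|+1/m]$ for all $x$ in an interval of length $1/m$, and these intervals tile $\TT$ as $u$ varies. Thus $\|\varphi-\varphi(\cdot-y)\|_{(m)}\le\tau_\varphi(|y|+1/m)$. All three claims now follow from \eqref{smooth}, since $\widehat v$ decays rapidly and has integral one.
\end{proof}

From now on, $L=L(q)$ is the largest power of two with $L\le q^{1/4}$.

\begin{lem}\label{lemReduce}
Let $\varphi$ be Riemann integrable. If $\scrM_q(\varphi-\varphi_L)\to0$ along $\scrQ$, then $\varphi$ obeys the limit law along $\scrQ$.
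\end{lem}

\begin{proof}
If $f$ is a trigonometric polynomial of degree at most $L$, then $G_f^*(x)=\sum_{n=0}^Lc_ne(n^2x)$ with $\sum|c_n|^2\le2\|f\|_2^2$. For $0\le n<n'\le L$ we have $\gcd(n'^2-n^2,q_*)\le L^2$. By \eqref{FE} and \eqref{Ram},
\[ \scrM_q(f)^2\le2\sum_n|c_n|^2+\frac{2L^2}{\phi(q)}\Big(\sum_n|c_n|\Big)^2\ll\|f\|_2^2 . \]
Apply this to $f=\varphi_L-\varphi_M$ with $M$ fixed. Together with the hypothesis, it gives
\[ \limsup_{q\in\scrQ}\scrM_q(\varphi-\varphi_M)\ll\|\varphi-\varphi_M\|_2 . \]
It suffices to prove \eqref{LL} for bounded Lipschitz $F$. Replacing $\varphi$ by $\varphi_M$ then changes both terms in \eqref{LL} by $O(\|\varphi-\varphi_M\|_2)+o(1)$. For $\varphi_M$, \eqref{LL} holds by \cite[Theorem 1]{DM}. Now let $M\to\infty$.
\end{proof}

\section{Square roots mod $q$}\label{secRoots}

The \emph{level} of an integer $n$ mod $q$ is the largest $s$ with $s\mid n$ and $s^2\mid q$. Since $s\mid n$ is equivalent to $s^2\mid n^2$, the level depends only on $n^2\bmod q$. If $n$ has level $s$, then
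\begin{equation}\label{period}
(n+q/s)^2\equiv n^2\bmod q .
\end{equation}

\begin{lem}\label{lemRoots}
Let $n_0$ have level $s$, and let $m\mid q/s^2$. The solutions of $n^2\equiv n_0^2\bmod q$ are of the form $n=su$, where $u$ lies in one of at most $2^{\nu(m)+1}$ classes mod $m$.
\end{lem}

\begin{proof}
Write $n_0=su_0$. Then $u^2\equiv u_0^2\bmod m$. If $\ell^2\mid m$, then $\ell\nmid u_0$ by the maximality of $s$. So the congruence has at most two solutions modulo each odd prime power dividing $m$, and at most four modulo a power of two.
\end{proof}

For a prime power $Q=\ell^k$, let $N(h)$ be the number of $h'\bmod Q$ with $h'^2\equiv h^2$. For $0\le j\le k/2$, the number of residues of level $\ell^j$ lies between $\frac12\ell^{k-j}$ and $\ell^{k-j}$. Each of them has $\ell^j\le N(h)\le4\ell^j$, by \eqref{period} and Lemma \ref{lemRoots}. Hence
\begin{equation}\label{pairs}
\sum_{h\bmod Q}N(h)\asymp(k+1)Q\asymp\rho(Q)Q .
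\end{equation}
For odd $\ell$ we have, more precisely,
\begin{equation}\label{Nh}
N(h)=\begin{cases}2\ell^j&\text{if $\ell^j\,\|\,h$ and $2j<k$,}\\ \ell^{\lfloor k/2\rfloor}&\text{if $h^2\equiv0\bmod Q$.}\end{cases}
\end{equation}
In the first case there are $\phi(\ell^{k-j})$ such $h$, and so
\begin{equation}\label{levelsum}
\sum_{\ell^j\|h}N(h)=2\phi(Q)\qquad(2j<k).
\end{equation}

The following function will play the role of the maximal order of $d(q)$:
\begin{equation}
R(X)=\sup_{q\ge1}\ \sum_{\substack{s^2\mid q\\ q/s\le X}}2^{\nu(q/s^2)}.
\end{equation}
Taking $q=m$ and $s=1$ shows that $R(X)\ge2^{\nu(m)}$ for all $m\le X$.

\begin{lem}\label{lemR}
As $X\to\infty$, we have $\log R(X)\le(\log2+o(1))\log X/\log\log X$.
\end{lem}

\begin{proof}
We use Rankin's trick. For $0<\eta<1$, the sum in the definition of $R(X)$ is at most
\[ X^\eta\prod_{\ell^k\|q}\ \sum_{0\le j\le k/2}2^{\nu(\ell^{k-2j})}\ell^{-\eta(k-j)} . \]
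If $\ell^\eta\ge2$, the factor at $\ell$ is at most one. Indeed, it is at most $\frac22$ for $k=1$, at most $\frac24+\frac12$ for $k=2$, and at most $2\sum_{i\ge2}2^{-i}$ for $k\ge3$. Every other factor is at most $2/(\ell^\eta-1)\le3/\eta$. Therefore
\[ \log R(X)\le\eta\log X+2^{1/\eta}\log(3/\eta). \]
Choose $\eta=(1+\epsilon)\log2/\log\log X$ with $\epsilon>0$ arbitrary. Then $2^{1/\eta}=(\log X)^{1/(1+\epsilon)}$, and the second term is negligible.
\end{proof}

\section{Mean-square estimates}\label{secMean}

Our first estimate takes the frequencies of the weight into account.

\begin{lem}\label{lemBand}
If $f$ is a trigonometric polynomial of degree at most $M$, where $M\ge1$, then
\begin{equation}\label{band}
\scrM_q(f)^2\ll\frac q{\phi(q)}\bigg(R(2M)\|f\|_2^2+\sum_{\substack{s^2\mid q_*\\ q_*/s\le2M}}2^{\nu(q_*/s^2)}\|f\|^2_{(2q_*/s)}\bigg).
\end{equation}
For an arbitrary function $f:\TT\to\CC$,
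\begin{equation}\label{top}
\scrM_q(f)^2\ll\frac q{\phi(q)}\sum_{s^2\mid q_*}2^{\nu(q_*/s^2)}\|f\|^2_{(2q_*/s)} .
\end{equation}
\end{lem}

\begin{proof}
Let $b_n$ be the coefficients of $G_f^*$ in \eqref{FS}. They vanish for $|n|>M$. We apply \eqref{FE} and extend the sum to all $a\bmod q_*$, which gives
\begin{equation}\label{orth}
\scrM_q(f)^2\le\frac{2q}{\phi(q)}\sum_{r\bmod q_*}\bigg|\sum_{n^2\equiv r\bmod q_*}b_n\bigg|^2 .
\end{equation}
Sort the squares $r$ by the level $s$ of their roots mod $q_*$, and write $m=q_*/s$.

Suppose first that $m>2M$. Then $q_*/s^2>2M/s$. Let $m'$ be the least divisor of $q_*/s^2$ that exceeds $2M/s$. The integers $u$ with $|su|\le M$ are distinct mod $m'$. By Lemma \ref{lemRoots}, $r$ therefore has at most $2^{\nu(m')+1}$ roots in $[-M,M]$. Either $m'=1$, or $m'/\ell\le2M$ for a prime $\ell\mid m'$. In both cases $2^{\nu(m')+1}\le4R(2M)$. By the Cauchy--Schwarz inequality, all these $r$ together contribute at most $4R(2M)\|f\|_2^2$ to the sum in \eqref{orth}.

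Now fix $s$ with $m\le2M$, and put $B(n)=\sum_{n'\equiv n\bmod m}b_{n'}$. By \eqref{period} and Lemma \ref{lemRoots}, the roots of $r$ form a union of at most $2^{\nu(q_*/s^2)+1}$ full classes mod $m$. The contribution of level $s$ is thus at most
\[ 2^{\nu(q_*/s^2)+1}\sum_{n\bmod m}|B(n)|^2 . \]
In each case of \eqref{FS}, $B(n)$ is the sum of $\widehat f_k$ over one or two classes $k\bmod2m$, and different $n\bmod m$ involve different classes. Parseval's identity on $\ZZ_{2m}$ gives $\sum_{n\bmod m}|B(n)|^2\le2\|f\|_{(2m)}^2$. This proves \eqref{band}.

Both sides of \eqref{top} depend only on the values of $f$ on $\frac1{2q}\ZZ$. So we may assume that $f$ is a trigonometric polynomial of degree at most $M=q$, and then the case $m>2M$ does not occur.
\end{proof}

The second estimate uses only the size of the weight. We will see in Section \ref{secLarge} that it is sharp for all large $q$.

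\begin{lem}\label{lemSup}
For every bounded $f$ we have $\scrM_q(f)^2\ll\rho(q)\sup|f|^2$.
\end{lem}

\begin{proof}
Let $Q=\ell^k$. We claim that there are weights $w_Q(h)\ge0$ such that, for all $z_h\in\CC$,
\begin{equation}\label{local}
\frac1{Q\phi(Q)}\sum_{p\in\ZZ_Q^\times}\bigg|\sum_{h\bmod Q}z_he_Q(ph^2)\bigg|^2\le\sum_{h\bmod Q}w_Q(h)|z_h|^2,
\end{equation}
and such that $\sum_hw_Q(h)$ equals $\rho(Q)$ for odd $\ell$ and is $O(\rho(Q))$ for $\ell=2$.

Extending the sum to all $p\bmod Q$ and using the Cauchy--Schwarz inequality gives \eqref{local} with $w_Q(h)=N(h)/\phi(Q)$. For $\ell=2$ the claim follows from \eqref{pairs}. If $\ell$ and $k$ are odd, then by \eqref{Nh} and \eqref{levelsum} the total weight is $k+1+\ell^{k-1}/\phi(Q)=\rho(Q)$.

Let $\ell$ be odd and $k$ even. The $Q^{1/2}$ terms with $h^2\equiv0$ are constant in $p$. All other $h$ satisfy $\ell^{k-1}\nmid h^2$, so $e_Q(ph^2)$ has mean zero on $\ZZ_Q^\times$. The two groups of terms are therefore orthogonal. For the first group we may take $w_Q(h)=Q^{-1/2}$, and for the second we keep $N(h)/\phi(Q)$. The total weight is $1+k$, as claimed.

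By the Chinese Remainder Theorem,
\begin{equation}\label{CRT}
e_q(ph^2)=\prod_{Q\|q}e_Q(p_Qh^2),
\end{equation}
where $p\mapsto(p_Q)$ is a bijection $\ZZ_q^\times\to\prod_Q\ZZ_Q^\times$. Applying \eqref{local} to one prime power at a time, we get $\scrM_q(f)^2\le\sum_{h\bmod q}|f(h/q)|^2\prod_Qw_Q(h)$. The lemma follows.
\end{proof}

\section{Weights with large Gauss sums}\label{secLarge}

We first construct vector-valued coefficients whose sum is large for every $p$. We then turn them into signs by the Gaussian rounding argument familiar from the little Grothendieck inequality (cf.~\cite{Pisier}).

\begin{lem}\label{lemVec}
For every $q$ there are unit vectors $u_h$ $(h\bmod q)$ in some $\RR^D$ such that the vector $V(p)=\sum_he_q(ph^2)u_h\in\CC^D$ satisfies $|V(p)|^2\gg q\rho(q)$ for all $p\in\ZZ_q^\times$. The implied constant is absolute.
\end{lem}

\begin{proof}
Consider first a prime power $Q=\ell^k$. We let $u_h$ depend only on the square $r=h^2\bmod Q$. If different squares get orthogonal vectors, then $|V(p)|^2=\sum_hN(h)\gg Q\rho(Q)$ by \eqref{pairs}. We use this choice for $\ell$ below a large absolute constant. For the other primes we will achieve
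\begin{equation}\label{vecloc}
|V(p)|^2=Q\rho(Q)\big(1+O(\ell^{-3/2})\big).
\end{equation}
In view of \eqref{CRT}, the tensor products of the local vectors then prove the lemma, since $\sum_\ell\ell^{-3/2}<\infty$.

Divide the non-zero squares mod $Q$ into blocks according to their class mod $\ell^{k-1}$. To a block with $n$ elements assign the vertices of a regular simplex, that is, $n$ unit vectors with mutual inner products $-1/(n-1)$. Place different blocks in orthogonal subspaces, and let the vector for $r=0$ be orthogonal to all of them. A linear combination of the vectors of one block, with coefficients $z_r\in\CC$, has squared length
\begin{equation}\label{simplex}
\frac n{n-1}\sum_r|z_r|^2-\frac1{n-1}\Big|\sum_rz_r\Big|^2 .
\end{equation}
In our case $z_r=N(h)e_Q(pr)$, where $h^2\equiv r$.

If $\ell^j\|h$ with $2j\le k-2$, the block of $h^2$ is a full class mod $\ell^{k-1}$. Then $n=\ell$ and $\sum_rz_r=0$. By \eqref{levelsum}, each such $j$ contributes $\frac\ell{\ell-1}\cdot2\phi(Q)=2Q$ to $|V(p)|^2$. If $k$ is even, only $r=0$ remains. It contributes $Q$, and so $|V(p)|^2=(k+1)Q$.

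If $k$ is odd, these $j$ contribute $(k-1)Q$ in total, and $r=0$ contributes $Q/\ell$. One block remains, namely the $n=(\ell-1)/2$ numbers $\ell^{k-1}y$ with $y$ a non-zero square mod $\ell$. The sum $T=\sum_ye_\ell(py)=\frac12(g_1(p,\ell)-1)$ satisfies $4|T|^2=\ell+O(\ell^{1/2})$. By \eqref{simplex} this block contributes
\[ 4\ell^{k-1}\,\frac{n^2-|T|^2}{n-1}=\ell^{k-1}\,\frac{\ell^2-3\ell+O(\ell^{1/2})}{(\ell-3)/2}=Q\big(2+O(\ell^{-3/2})\big). \]
Adding up gives \eqref{vecloc}.
\end{proof}

\begin{lem}\label{lemSigns}
There is $\kappa=\kappa(\scrD)>0$ such that, for every large $q$, some choice of signs $\xi_h=\pm1$ satisfies
\[ \PP\bigg(\Big|\sum_{h\bmod q}\xi_he_q(ph^2)\Big|\ge\kappa\sqrt{q\rho(q)}\bigg)\ge\kappa . \]
\end{lem}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\RR^D$, independent of $p$. Put
\[ \xi_h=\sgn(u_h\cdot Z),\qquad Y=\frac1{\sqrt{q\rho(q)}}\sum_h\xi_he_q(ph^2),\qquad\zeta=\frac{\overline{V(p)}\cdot Z}{|V(p)|}, \]
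where the dot product is bilinear and the bar is complex conjugation. We have $\EE(\xi_hZ)=\sqrt{2/\pi}\,u_h$. By Lemma \ref{lemVec}, it follows that $\EE(Y\zeta)\ge2c$ for an absolute $c>0$. Moreover $\EE|\zeta|^2=1$ and $\EE|\zeta|^4\le3$, and Lemma \ref{lemSup} gives $\EE|Y|^2\ll_\scrD1$. By H\"older's inequality,
\[ 2c\le c+(\EE|Y|^2)^{1/2}(\EE|\zeta|^4)^{1/4}\,\PP(|Y|\ge c)^{1/4}. \]
Hence $\PP(|Y|\ge c)\gg_\scrD1$, and the same bound holds for some fixed value of $Z$.
\end{proof}

A gliding hump argument combines these signs into one weight.

\begin{lem}\label{lemHump}
Let $\omega$ be a modulus of continuity and put $A_q=\rho(q)^{1/2}\omega(1/q)$. If $A_q$ does not tend to zero along $\scrQ$, then some $\varphi\in\C^\omega$ does not obey the limit law along $\scrQ$. If $A_q$ is unbounded on $\scrQ$, then $\varphi$ can be chosen so that $q^{-1/2}g_\varphi(p,q)$ is not tight along $\scrQ$.
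\end{lem}

\begin{proof}
Pass to a subsequence on which $A_q\ge A>0$, and on which $A_q\to\infty$ in the second case. Since $\rho(q)\ll q$, we have $q\,\omega(1/q)\to\infty$ on this subsequence. We can therefore select $q_1<q_2<\cdots$ in it, with $q_1$ as large as we like, such that the numbers $\alpha_j=\omega(1/q_j)$ satisfy
\[ \alpha_{j+1}\le\alpha_j/q_j,\qquad q_{j+1}\alpha_{j+1}\ge2q_j\alpha_j . \]
Let $f_j$ be the piecewise linear function with $f_j(h/q_j)=\xi_h$, for the signs of Lemma \ref{lemSigns}. Put $\varphi=\sum_j\varepsilon_j\alpha_jf_j$, with $\varepsilon_j=\pm1$ to be chosen. Then
\[ |\varphi(x+\delta)-\varphi(x)|\le2\sum_{q_j\delta<1}\alpha_jq_j\delta+2\sum_{q_j\delta\ge1}\alpha_j\le8\omega(\delta), \]
because every term is at most $\omega(\delta)$ and each sum is at most twice its largest term. So $\varphi\in\C^\omega$.

For $z,z'\in\CC$, one of $|z\pm z'|$ is at least $|z'|$. We can thus choose the $\varepsilon_j$ in turn so that $\psi_j=\sum_{i\le j}\varepsilon_i\alpha_if_i$ satisfies $q_j^{-1/2}|g_{\psi_j}(p,q_j)|\ge\kappa A_{q_j}$ with probability at least $\kappa/2$. The terms with $i>j$ change the left hand side by at most $2q_j^{1/2}\alpha_{j+1}=o(1)$. For large $j$ we obtain
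\begin{equation}\label{large}
\PP\Big(q_j^{-1/2}|g_\varphi(p,q_j)|\ge\tfrac12\kappa A_{q_j}\Big)\ge\tfrac12\kappa .
\end{equation}
This proves the second claim. If $\varphi$ obeyed the limit law, then \eqref{large} would imply $\PP(|G_\varphi^*|\ge\kappa A/3)\ge\kappa/2$ in one of the three cases of \eqref{FS}. But $\|G_\varphi^*\|_2\le\sqrt2\|\varphi\|_\infty\le3\alpha_1$. For $q_1$ large enough this contradicts Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secProof1}

(i) Let $q$ be large and write $\tau=\tau_\varphi$. Let $M$ run over the powers of two in $[L,q)$, and let $M_1$ be the least power of two with $M_1\ge q$. Then
\begin{equation}\label{dyadic}
\varphi-\varphi_L=\sum_M(\varphi_{2M}-\varphi_M)+(\varphi-\varphi_{M_1}).
\end{equation}
The function $f=\varphi_{2M}-\varphi_M$ has degree at most $2M$. By Lemma \ref{lemApprox} it satisfies $\|f\|_2\ll\tau(1/M)$, and $\|f\|_{(2m)}\ll\tau(1/m)$ for $m\le4M$. Likewise $\|\varphi-\varphi_{M_1}\|_{(2m)}\ll\tau(1/m)$ for $m\le q$. Put
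\[ E_q=\max_MR(4M)\,\tau(1/M)^2 . \]
By Lemma \ref{lemBand}, each of the $O(\log q)$ terms $f$ in \eqref{dyadic} satisfies
\[ \scrM_q(f)^2\ll\frac q{\phi(q)}\bigg(E_q+\sum_{s^2\mid q_*}2^{\nu(q_*/s^2)}\,\tau(s/q_*)^2\bigg). \]
Since $\sqrt{q/2}\le q_*/s\le q$, every $q_*/s$ lies in one of the intervals $(M,2M]$. Each interval contributes at most $R(2M)\tau(1/M)^2\le E_q$ to the last sum. Therefore
\[ \scrM_q(\varphi-\varphi_L)^2\ll(\log q)^4E_q . \]
By Lemma \ref{lemR} and the hypothesis,
\[ R(4M)\,\tau(1/M)^2\le\exp\bigg(-(2c-\log2+o(1))\frac{\log M}{\log\log M}\bigg). \]
As $M\ge\frac12q^{1/4}$ and $2c>\log2$, we get $(\log q)^4E_q\to0$. Lemma \ref{lemReduce} completes the proof.

(ii) Take $q=\prod_{\ell\le y}\ell$, so that $\log q=\vartheta(y)$ and $\rho(q)\ge2^{\pi(y)}$. For $c=\frac12\log2$,
\[ \log\big(\rho(q)\,\omega_c(1/q)^2\big)\ge\bigg(\pi(y)-\frac{\vartheta(y)}{\log\vartheta(y)}\bigg)\log2 . \]
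The prime number theorem $\vartheta(y)\sim y$ gives
\[ \pi(y)-\frac{\vartheta(y)}{\log y}=\int_2^y\frac{\vartheta(t)\,dt}{t\log^2t}\sim\frac y{\log^2y},\qquad\frac{\vartheta(y)}{\log\vartheta(y)}-\frac{\vartheta(y)}{\log y}=o\bigg(\frac y{\log^2y}\bigg). \]
Hence $\rho(q)\,\omega_c(1/q)^2\to\infty$, and Lemma \ref{lemHump} applies. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{secProof2}

\begin{proof}[Proof of Theorem \ref{thm2}]
Necessity is Lemma \ref{lemHump}. If $\varphi\in\C^\omega$, then Lemmas \ref{lemApprox} and \ref{lemSup} give
\[ \scrM_q(\varphi-\varphi_L)^2\ll\rho(q)\,\omega(1/L)^2\ll\rho(q)\,\omega(q^{-1/4})^2, \]
and sufficiency follows from Lemma \ref{lemReduce}. If $\omega(\delta)\ll\omega(\delta^2)$, then $\omega(q^{-1/4})\ll\omega(1/q)$, so the two conditions coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The implication (a)$\Rightarrow$(b) is \cite[Theorem 2]{DM}, and (b)$\Rightarrow$(c) is trivial. If $d(q_j)\to\infty$ with $q_j\in\scrQ$, then $\omega(\delta)=\sup_jd(q_j)^{-1/4}\min\{1,q_j\delta\}$ is a modulus of continuity that violates \eqref{crit}. So (c) fails.
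\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By the Hardy--Ramanujan theorem \cite[Theorem 431]{HW}, there is a set $\scrQ_0$ of density one along which both $2^{\nu(q)}$ and $d(q)$ are $(\log q)^{\log2+o(1)}$. The same then holds for $\rho(q)$, and (i) follows from Theorem \ref{thm2}.

For (ii), put $T_j=2^{2^j}$ and let $\|x\|_\TT$ be the distance from $x$ to $\ZZ$. For each $q>2$ and each square $r\in\ZZ_q^\times$ we will choose a complex number $\xi_{q,r}$ of modulus one. Define
\[ \varphi=\sum_{j\ge1}2^{-j\beta}f_j,\qquad f_j(x)=\sum_{T_{j-1}<q\le T_j}\ \sum_{h\in\ZZ_q^\times}\xi_{q,h^2}\max\Big\{0,1-2T_j^2\Big\|x-\frac hq\Big\|_\TT\Big\}. \]
Distinct fractions with denominators at most $T_j$ are at least $T_j^{-2}$ apart. So the tent functions in $f_j$ do not overlap, and each vanishes at all these fractions except its own centre. In particular,
\[ |\varphi(x+\delta)-\varphi(x)|\le2\sum_j2^{-j\beta}\min\{1,T_j^2\delta\}\ll\delta^{1/2}+(\log(1/\delta))^{-\beta} \]
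for small $\delta$, as one sees by splitting the sum at $T_j=\delta^{-1/4}$. Thus $\varphi\in\C^\omega$ for any choice of the $\xi_{q,r}$.

Let $T_{j-1}<q\le T_j$. Let $H$ be the number of square roots of $1$ mod $q$, so that $H\asymp2^{\nu(q)}$. There are $n=\phi(q)/H$ squares in $\ZZ_q^\times$, and
\[ q^{-1/2}g_\varphi(p,q)=\frac{\lambda_q}{\sqrt n}\sum_r\xi_{q,r}e_q(pr)+z(p),\qquad\lambda_q=2^{-j\beta}\sqrt{H\phi(q)/q}. \]
By the vanishing property of the tents, $z(p)$ involves only the $\xi_{q',r}$ with $q'<q$. Since $2^j\asymp\log q$, we have $\lambda_q=(\log q)^{\frac12\log2-\beta+o(1)}\to\infty$ along $\scrQ_0$. Also $n\to\infty$.

We choose the coefficients in order of increasing $q$, taking $\xi_{q,r}=1$ for $q\notin\scrQ_0$. For $q\in\scrQ_0$, let them first be independent and uniform on the unit circle. The law of $U_n=n^{-1/2}\sum_r\xi_{q,r}e_q(pr)$ depends only on $n$. By the central limit theorem it tends to a complex Gaussian, which has no atoms. Hence
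\[ \eta_q:=\sup_{z\in\CC}\PP\big(|U_n-z|\le\lambda_q^{-1/2}\big)\to0 . \]
The expected proportion of $p\in\ZZ_q^\times$ with $q^{-1/2}|g_\varphi(p,q)|\le\lambda_q^{1/2}$ is at most $\eta_q$. We fix values of the $\xi_{q,r}$ for which this proportion is at most $\eta_q$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{secProof4}

We need a maximal estimate for smooth theta sums without logarithmic loss.

\begin{lem}\label{lemWeyl}
Let $w:\RR\to\CC$ be smooth and compactly supported. For $N\ge1$ put $\Theta_N(x)=\sup_{\theta\in\TT}\big|\sum_nw(n/N)e(n^2x+n\theta)\big|$. Then
\[ \int_\TT\Theta_N(x)^2dx\ll_wN,\qquad\frac1{\phi(q)}\sum_{a\in\ZZ_q^\times}\Theta_N\Big(\frac aq\Big)^2\ll_wN+\frac{N^2d(q)^2}{\phi(q)} . \]
\end{lem}

\begin{proof}
Weyl differencing and two summations by parts give
\[ \Theta_N(x)^2\le\sum_h\bigg|\sum_nw\Big(\frac{n+h}N\Big)\overline{w\Big(\frac nN\Big)}e(2hnx)\bigg|\ll\sum_{|h|\le CN}\frac N{1+N^2\|2hx\|_\TT^2}, \]
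with $C=C(w)$. By Poisson summation,
\[ \sum_{k\in\ZZ}\e^{-|k|/N}e(ky)=\sum_{m\in\ZZ}\frac{2N}{1+4\pi^2N^2(y+m)^2}. \]
Therefore
\[ \Theta_N(x)^2\ll\sum_{|h|\le CN}\sum_{k\in\ZZ}\e^{-|k|/N}e(2hkx). \]
The terms with $hk=0$ contribute $O(N)$. The other terms have integral zero. Their mean over the points $a/q$ is $O(N^2d(q)^2/\phi(q))$, by \eqref{Ram} and $\gcd(2hk,q)\le2\gcd(h,q)\gcd(k,q)$.
\end{proof}

In what follows $N$ and $K$ run over the powers of two. Let $N_0$ be the largest of these with $N_0\le\phi(q)^{1/2}$.

{\bf Step 1: Truncation.} Put $\Gamma_x^N(t)=G^*_{(\chi_t)_N}(x)$ and $\Delta_x^N=\Gamma_x^{2N}-\Gamma_x^N$. Note that $\Gamma_x^1(t)$ equals $t$ or $0$. The $n$th Fourier coefficient of $(\chi_t)_{2N}-(\chi_t)_N$ is
\[ \frac1Nw_0\Big(\frac nN\Big)(1-e(-nt)),\qquad w_0(y)=\frac{v(y/2)-v(y)}{2\pi\i y}, \]
and $w_0$ is smooth with compact support. In each case of \eqref{FS}, $N\Delta_x^N(t)$ is thus a combination, with bounded coefficients, of at most four sums as in Lemma \ref{lemWeyl}, with $w(y)=w_0(y)$ or $w_0(2y)$. The same holds for $N^{-1}\partial_x\Delta_x^N(t)$, with $y^2w(y)$ in place of $w(y)$. By Lemma \ref{lemWeyl} and Minkowski's inequality,
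\begin{align}
\Big(\int_\TT\|\Delta_x^N\|_\infty^2\,dx\Big)^{1/2}&\ll N^{-1/2},\label{D1}\\
\Big(\int_\TT\|\Delta_{x+y}^N-\Delta_x^N\|_\infty^2\,dx\Big)^{1/2}&\ll\min\{N^{-1/2},N^{3/2}|y|\},\label{D2}\\
\EE\|\Delta_{a/q_*}^N\|_\infty&\ll_\scrD N^{-1/2}+d(q)\phi(q)^{-1/2}.\label{D3}
\end{align}
By \eqref{D1}, $\Gamma_x^N$ converges uniformly for almost every $x$. Its limit $\Gamma_x$ satisfies
\begin{equation}\label{tail1}
\EE\|\Gamma_x-\Gamma_x^{N_0}\|_\infty\ll N_0^{-1/2}\ll\phi(q)^{-1/4}.
\end{equation}

Let $N_1$ be the least power of two with $N_1\ge q$. By \eqref{smooth},
\[ |\chi_t(y)-(\chi_t)_{N_1}(y)|\ll(1+q\|y\|_\TT)^{-2}+(1+q\|y-t\|_\TT)^{-2}. \]
The sum of the right hand side over $y=h/q$ is $O(1)$. Since $X_{p,q}(t)=g_{\chi_t}(p,q)/\gamma(p,q)+O(q^{-1/2})$, the functional equation \eqref{FE} gives $\|X_{p,q}-\Gamma_{a/q_*}^{N_1}\|_\infty\ll q^{-1/2}$. Summing \eqref{D3} over $N_0\le N<N_1$, we conclude that
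\begin{equation}\label{tail2}
\EE\|X_{p,q}-\Gamma_{a/q_*}^{N_0}\|_\infty\ll_\scrD\phi(q)^{-1/4}.
\end{equation}

{\bf Step 2: Fourier expansion of a test function.} Let $F$ be $1$-Lipschitz on $\C[0,1]$, and put $u(x)=F(\Gamma_x^{N_0})$. This function is Lipschitz, so its Fourier series converges absolutely. Summing \eqref{D2} over $N<N_0$ gives
\[ \|u(\cdot+y)-u\|_2\ll\min\{|y|^{1/4},N_0^{3/2}|y|\}. \]
We take $y=1/(4K)$ and use Parseval's identity to get
\[ \Big(\sum_{K\le|k|<2K}|\widehat u_k|^2\Big)^{1/2}\ll\min\{K^{-1/4},N_0^{3/2}K^{-1}\}. \]
Suppose that a sequence $\mu_k$ satisfies
\begin{equation}\label{muhyp}
\sum_{0<|k|\le K}|\mu_k|^2\le B^2K\qquad\text{for all $K$.}
\end{equation}
Then the Cauchy--Schwarz inequality yields
\begin{equation}\label{pairing}
\sum_{k\ne0}|\widehat u_k\mu_k|\ll B\sum_K\min\{K^{1/4},N_0^{3/2}K^{-1/2}\}\ll BN_0^{1/2}\le B\phi(q)^{1/4}.
\end{equation}

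{\bf Step 3: The upper bound in (i).} Let $\mu_k=\EE\,e(ka/q_*)$, so that $\EE u(a/q_*)-\int_\TT u=\sum_{k\ne0}\widehat u_k\mu_k$. This $\mu_k$ is a normalized Ramanujan sum. With $m=q_*/\gcd(k,q_*)$, we have $|\mu_k|=1/\phi(m)$ if $m$ is squarefree, and $\mu_k=0$ otherwise. A given $m$ arises from at most $2Km/q_*$ values of $k$ with $0<|k|\le K$. Hence
\[ \sum_{0<|k|\le K}|\mu_k|^2\le\frac{2K}{q_*}\prod_{\ell\mid q_*}\Big(1+\frac\ell{(\ell-1)^2}\Big)=\frac{2K}{\phi(q)}\prod_{\ell\mid q_*}\Big(1+\frac1{\ell(\ell-1)}\Big). \]
So \eqref{muhyp} holds with $B\ll\phi(q)^{-1/2}$. The upper bound follows from \eqref{tail1}, \eqref{tail2} and \eqref{pairing}.

{\bf Step 4: The upper bound in (ii).} For $\varsigma\in\Sigma_q$ and $m,n\in\ZZ$, the Weil bounds for Kloosterman, twisted Kloosterman and Sali\'e sums give
\begin{equation}\label{Weil}
\sum_{\substack{p\in\ZZ_q^\times\\ \sigma(p,q)=\varsigma}}e_q(mp+n\overline p)\ll_\epsilon\gcd(m,n,q)^{1/2}q^{1/2+\epsilon},
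\end{equation}
where now $\overline p$ is the inverse mod $q$. See \cite[Section 3]{DM} and \cite[Section 3]{DA14}; the case $q\equiv2\bmod4$ reduces to the odd case by the Chinese Remainder Theorem.

Let $\mu_k^\varsigma$ be the expectation of $e(ka/q_*)$ times the indicator of the event $\sigma(p,q)=\varsigma$. We have $e(ka/q_*)=e_q(kb\overline p)$ for an integer $b=b(q)$ with $\gcd(b,q)\le2$. The characteristic function of the interval $q\scrD$ has Fourier coefficients $O(1/(1+|m|))$ on $\ZZ_q$, for $|m|\le q/2$. Expanding it and applying \eqref{Weil}, we find
\[ \mu_0^\varsigma=\frac1{|\Sigma_q|}+O(q^{-1/2+\epsilon}),\qquad\mu_k^\varsigma\ll\gcd(k,q)^{1/2}q^{-1/2+\epsilon} \]
for every $\epsilon>0$. By \eqref{Ram}, the sequence $\mu_k^\varsigma$ satisfies \eqref{muhyp} with $B\ll q^{-1/2+\epsilon}$ for every $\epsilon>0$.

Now let $F$ be $1$-Lipschitz on $\CC\times\C[0,1]$, normalized by $F(0,0)=0$, and put $u^\varsigma(x)=F(\varsigma,\Gamma_x^{N_0})$. Then $\widehat u_0^{\,\varsigma}\ll1$ by \eqref{D1}. By \eqref{pairing},
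\[ \EE F\big(\sigma(p,q),\Gamma_{a/q_*}^{N_0}\big)=\sum_{\varsigma\in\Sigma_q}\sum_{k\in\ZZ}\widehat u_k^{\,\varsigma}\mu_k^\varsigma=\EE F(S_q,\Gamma_x^{N_0})+O(q^{-1/4+\epsilon}). \]
We conclude again with \eqref{tail1} and \eqref{tail2}.

{\bf Step 5: The lower bounds.} Let $x,x'$ be points at which the uniform limit exists, and let $y=\|x-x'\|_\TT>0$. In each case of \eqref{FS}, Parseval's identity in the variable $t$ gives
\[ \|\Gamma_x-\Gamma_{x'}\|_\infty^2\gg\sum_{n\ge1\text{ odd}}\frac{|e(n^2y)-1|^2}{n^2}\gg y^2\sum_{\substack{n\ge1\text{ odd}\\ n^2y\le1/2}}n^2\gg y^{1/2}. \]
So the set of $x$ for which $\Gamma_x$ lies in a given ball of radius $r$ has measure at most $Cr^4$, with $C$ absolute. Let $F$ be the distance to the set $\{X_{p,q}:p\in\ZZ_q^\times\}$. Then $F$ is $1$-Lipschitz and $F(X_{p,q})=0$. For $r=(2C\phi(q))^{-1/4}$ we have $\PP(F(\Gamma_x)\le r)\le\frac12$, and hence $\EE F(\Gamma_x)\ge r/2$. This proves the lower bounds in both (i) and (ii). \qed

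\begin{proof}[Proof of Corollary \ref{cor2}]
Replacing $\varphi$ by its right-continuous version changes $g_\varphi(p,q)$ by at most the total variation of $\varphi$, and does not change $G_\varphi^*$. After this, $\varphi=\int\chi_t\,d\lambda(t)$ on $[0,1)$ for a finite complex measure $\lambda$ on $(0,1]$. Hence
\[ \frac{g_\varphi(p,q)}{\gamma(p,q)}=\int X_{p,q}\,d\lambda+O_\varphi(q^{-1/2}),\qquad G^*_{\varphi_N}(x)=\int\Gamma_x^N\,d\lambda . \]
Letting $N\to\infty$ gives $G_\varphi^*(x)=\int\Gamma_x\,d\lambda$ for almost every $x$. Integration against $\lambda$ is a Lipschitz map $\C[0,1]\to\CC$, so the claim follows from Theorem \ref{thm4}.
\end{proof}

\end{document}
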